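# Very special divisors on real curves and the Borsuk–Ulam theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monnier proved that a real curve of gonality at most 4 with a very special linear system is separating and has a very special pencil. He also proved that every very special system on it is primitive, has index 0, and has odd degree on each real component. We give a short proof. The Borsuk–Ulam theorem yields every conclusion except the existence of the pencil, with no hypothesis on the gonality. The pencil then comes from the base-point-free pencil trick.

## 1. Introduction

Let $X$ be a smooth projective geometrically integral curve of genus $g$ over $\mathbb R$, with canonical divisor $K$. Its real locus consists of $s$ circles, called *components*. The curve is *separating* if $X(\mathbb C)\setminus X(\mathbb R)$ is disconnected. Divisors and functions are defined over $\mathbb R$ unless stated otherwise. The *gonality* of $X$ is the least degree of a nonconstant map $X\to\mathbb P^1_{\mathbb R}$.

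A divisor $D$ is *odd* or *even* on a component $C$ according to the parity of $\deg(D|_C)$. It is odd exactly when $\mathcal O(D)$ induces a nontrivial real line bundle on the circle $C$. So the parity depends only on the class of $D$, and $K$ is even on every component. Let $\delta(D)$ be the number of components on which $D$ is odd, and put
$$e(D)=\tfrac12\bigl(\deg D-\delta(D)\bigr).$$
The divisor $D$, or the system $|D|$, is *very special* if
$$h^0(D)>0,\qquad h^0(K-D)>0,\qquad \dim|D|>e(D).$$
Its *index* is then $\operatorname{ind}(D)=\dim|D|-e(D)-1$.

**Main Theorem** (Monnier [M3, Theorem 1.8]). *Suppose that $X$ and $X_{\mathbb C}$ both have gonality $n$, with $2\le n\le4$, and that $X$ has a very special linear system. Then $X$ is separating and has a very special pencil. Moreover, every very special $D$ has $\operatorname{ind}(D)=0$ and $\delta(D)=s$, and both $|D|$ and $|K-D|$ are base point free.*

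### Previous results

Huisman [Hu] proved that there are no very special divisors when $s\ge g$. Monnier proved a weaker Clifford-type inequality for all curves [M1]. In [M2] he classified the non-simple very special systems and excluded those of dimension 2. In [M3] he treated the cases $s\le4$, $s\ge g-4$, and gonality at most 4. He left open whether a curve with a very special divisor must be separating (see the discussion after [M3, Theorem 4.1]).

The only proof of the Main Theorem that I know occupies Sections 2–6 of [M3]. It is a case analysis resting on [Hu], [M1], [M2], Castelnuovo's theory of extremal curves, Maroni's theory of trigonal curves, a lemma of Eisenbud, and results on linear systems on double covers.

### What is new

We prove the following two theorems, which together contain the Main Theorem.

**Theorem A.** *Let $D$ be a very special divisor on any real curve $X$, and let $r=\dim|D|$. Then $X$ is separating, $\delta(D)=s$, $\operatorname{ind}(D)=0$, and $r$ is odd. In particular, $\deg D=2r+s-2$. Both $|D|$ and $|K-D|$ are base point free.*

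**Theorem B.** *If $X$ has gonality $n\le4$ and has a very special divisor $D$, then it has a very special pencil.*

*More precisely, let $A$ be a real fibre of a map $f:X\to\mathbb P^1_{\mathbb R}$ of degree $n$. After possibly replacing $D$ by $K-D$, and writing $\dim|D|=r=2m+1$, the following hold.*

1. *If $n\le3$, then $s=n$, $|A|$ is a very special pencil, and $D\sim rA$, with $r=1$ if $n=3$.*
2. *If $n=4$, then $B=D-mA$ has degree $s$ and $h^0(B)\ge2$. Moreover:*
   - *if $\delta(A)=0$, then $|B|$ is a very special pencil;*
   - *if $\delta(A)=4$, then $|A|$ is a very special pencil;*
   - *if $\delta(A)=2$, then $g=s+1$ and every very special system is a pencil.*

Theorem A is, to my knowledge, new in this generality. It shows that Huisman's inequality $\dim|D|\le e(D)$ holds for every effective special divisor on every non-separating curve. Theorem B is Monnier's result without the hypothesis on $X_{\mathbb C}$. We do not decide whether a very special pencil must exist in higher gonality.

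The proofs use no earlier result on very special divisors. They rest on Riemann–Roch, the topology of compact surfaces, the genus formula on $\mathbb P^1\times\mathbb P^1$, and the following classical theorem [Ma].

**Borsuk–Ulam theorem.** *If $k\le r$, every continuous map $\varphi:S^r\to\mathbb R^k$ with $\varphi(-v)=-\varphi(v)$ has a zero.*

**Credits.** The device of imposing one zero on an even component to obtain a second is Huisman's. Our main step extends it to the cross-caps and handles of the quotient of $X(\mathbb C)$ by conjugation. Topological versions of Clifford's theorem for closed surfaces were obtained by Kallel and Salvatore [KS], using the cohomology of symmetric products. In Section 3, the ideas of subtracting multiples of $A$ and of counting crossings on a torus come from [M3].

## 2. Proof of Theorem A

For an effective divisor $E$, counting with multiplicity,
$$e(E)=\#\{\text{conjugate pairs of non-real points in }E\}+\sum_C\Bigl\lfloor\tfrac12\deg(E|_C)\Bigr\rfloor. \tag{1}$$
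So on effective divisors $e$ is a nonnegative integer and does not decrease when points are added. Since $\delta(K-D)=\delta(D)$, the definition of $e$ and Riemann–Roch give
$$e(D)+e(K-D)=g-1-\delta(D),\qquad h^0(D)-e(D)=h^0(K-D)-e(K-D). \tag{2}$$
In particular, if $D$ is very special then so is $K-D$.

**Lemma.** *Let $D$ be a divisor with $\dim|D|=r\ge0$, and let $k$ be an integer with $0\le k\le\min(r,\ g+1-\delta(D))$. If $X$ is separating and $\delta(D)=s$, assume also that $k$ is even. Then $e(D)\ge k$.*

*Proof.* Let $L=\mathcal O(D)$, and let $\sigma$ denote complex conjugation on $X(\mathbb C)$ and on $L$. The real vector space $H^0(X,L)$ consists of the holomorphic sections commuting with $\sigma$. Let $S^r$ be its unit sphere for some inner product.

The quotient $Y=X(\mathbb C)/\sigma$ is a compact connected surface with $s$ boundary circles and Euler characteristic $1-g$. Since $\sigma$ reverses orientation, $X(\mathbb C)\setminus X(\mathbb R)$ is the orientation double cover of the interior of $Y$. By the classification of surfaces, this interior contains

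- $g+1-s$ disjoint Möbius bands, if $X$ is not separating;
- $(g+1-s)/2$ disjoint handles (tori with a disc removed), if $X$ is separating.

Call these subsurfaces, together with the components on which $D$ is even, the *pieces*. Give each handle weight 2 and every other piece weight 1. The pieces are disjoint, and their total weight is $g+1-\delta(D)$.

**Claim.** *For each piece, of weight $w$, there is a continuous odd map $\varphi:S^r\to\mathbb R^w$ with the following property. If $\varphi(v)=0$, then the zeros of $v$ lying over that piece contribute at least $w$ to the count (1) for $E=\operatorname{div}v$.*

*An even component $C$.* Fix $P\in C$, identify the real fibre of $L$ at $P$ with $\mathbb R$, and put $\varphi(v)=v(P)$. If $v(P)=0$, then by parity $v$ has at least two zeros on $C$, counted with multiplicity.

*A Möbius band.* Its core circle lifts to a path $\gamma:[0,1]\to X(\mathbb C)\setminus X(\mathbb R)$ with $\gamma(1)=\sigma\gamma(0)$. Trivialize $L$ along $\gamma$ by a frame $\tau$ with $\tau(1)=\sigma\tau(0)$; this is possible because $\mathbb C^*$ is connected. Then $v$ becomes a function $u:[0,1]\to\mathbb C$ with $u(1)=\overline{u(0)}$.

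If $u$ has a zero, put $\varphi(v)=0$. Otherwise choose a continuous argument $a(t)$ of $u(t)$. Then $a(0)+a(1)=2\pi N$ for an integer $N$, and we put
$$\varphi(v)=(-1)^N\min_t|u(t)|.$$
Adding $2\pi$ to $a$ adds 2 to $N$, so $\varphi$ is well defined. Replacing $v$ by $-v$ adds $\pi$ to $a$ and 1 to $N$, so $\varphi$ is odd. The sign is locally constant where $\min|u|>0$, so $\varphi$ is continuous. If $\varphi(v)=0$, then $v$ has a conjugate pair of zeros over the band.

*A handle.* Lift it to a handle $H$ in one half of $X(\mathbb C)\setminus X(\mathbb R)$. Collapsing the complement of the interior of $H$ to a point maps $X(\mathbb C)$ onto a torus. Identify this torus with $(\mathbb R/\mathbb Z)^2$ so that the collapsed point is $(0,0)$. The first coordinate gives a continuous map $\theta:X(\mathbb C)\to\mathbb R/\mathbb Z$ that vanishes outside $H$. The loop $\alpha(t)=(t,\tfrac12)$ lies in $H$ and satisfies $\theta(\alpha(t))=t$.

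Every complex line bundle on a circle is trivial, so we may trivialize $L$ along $\alpha$. Put
$$\Theta(v)=\sum_{z\in X(\mathbb C)}\operatorname{ord}_z(v)\,\theta(z)\in\mathbb R/\mathbb Z,\qquad \varphi(v)=v\Bigl(\alpha\bigl(\Theta(v)+\tfrac12\bigr)\Bigr)\in\mathbb C=\mathbb R^2.$$
The zeros of a holomorphic section vary continuously with it, and $\Theta(-v)=\Theta(v)$. So $\varphi$ is continuous and odd.

If $\varphi(v)=0$, then $z=\alpha(\Theta(v)+\frac12)$ is a zero of $v$ in $H$. If it were the only one, counted with multiplicity, we would have
$$\Theta(v)=\theta(z)=\Theta(v)+\tfrac12,$$
which is absurd. So $v$ has at least two zeros in $H$, and hence two conjugate pairs over the handle. This proves the Claim.

Now choose pieces of total weight exactly $k$. This is possible if some piece has weight 1. If none does, then $X$ is separating and $\delta(D)=s$, so $k$ is even and it is again possible. The maps of the chosen pieces combine to a continuous odd map $S^r\to\mathbb R^k$. By Borsuk–Ulam it has a zero $v$, and (1) gives $e(D)=e(\operatorname{div}v)\ge k$. ∎

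**Proof of Theorem A.** Write $e=e(D)$. By hypothesis $r\ge e+1$. Since $e(K-D)\ge0$, (2) gives $g+1-\delta(D)\ge e+2$.

If the Lemma applied with $k=e+1$, it would give $e\ge e+1$. So it does not apply, which means that $X$ is separating, $\delta(D)=s$, and $e+1$ is odd. Nor can the Lemma apply with the even number $k=e+2$, so $r<e+2$. Thus $r=e+1$ is odd, the index is 0, and $\deg D=2r+s-2$.

Let $F$ be the base divisor of $|D|$. Then $D-F$ is special, $\dim|D-F|=r$, and $e(D-F)\le e(D)$. So $D-F$ is very special and also has degree $2r+s-2$. Hence $F=0$. The same argument applies to $K-D$. ∎

## 3. Proof of Theorem B

By Theorem A and (2), we have $g\ge s+1$; in particular $n\ge2$. We use the following observation.

$(*)$ *If $\deg E=\delta(E)$ and $h^0(E)\ge2$, then $|E|$ is a very special pencil.*

Indeed, $\deg E\le s\le g-1$, so $E$ is special by Riemann–Roch. Since $e(E)=0$, it is very special, and Theorem A gives $\dim|E|=1$.

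### The pencil trick

For any divisor $E$, put $\Delta(E)=h^0(E)-h^0(E-A)$. Two sections of $\mathcal O(A)$ without common zeros give the exact sequence
$$0\to H^0(E-A)\to H^0(E)^{\oplus2}\to H^0(E+A).$$
Hence $\Delta(E)\le\Delta(E+A)$. Together with Riemann–Roch, this gives
$$\Delta(D)+\Delta(K-D)\le\Delta(D+A)+\Delta(K-D)=n. \tag{3}$$
Replacing $D$ by $K-D$ if necessary, we may assume $\Delta(D)\le\lfloor n/2\rfloor$. Then $\Delta(D-jA)\le\lfloor n/2\rfloor$ for all $j\ge0$. Writing $\dim|D|=r=2m+1$, we obtain
$$h^0(D-jA)\ge r+1-j\lfloor n/2\rfloor\qquad(j\ge0). \tag{4}$$

### The case $n\le3$

By (4) with $j=r$, we have $D\sim rA+F$ with $F$ effective. The functions $1,f,\dots,f^r$ show that $h^0(rA)\ge r+1=h^0(D)$. So $F$ is fixed in $|D|$, and $F=0$ by Theorem A. Thus $D\sim rA$, and comparing degrees gives
$$r(n-2)=s-2. \tag{5}$$
Since $D$ is odd on every component, so is $A$. Hence $s=\delta(A)\le n$. Now (5) forces $s=n$, and $r=1$ if $n=3$. By $(*)$, $|A|$ is a very special pencil.

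### The case $n=4$

The divisor $B=D-mA$ has degree $2r+s-2-4m=s$, and (4) gives $h^0(B)\ge2$. The number $\delta(A)$ is 0, 2 or 4. If it is 0, then $\delta(B)=s$ and $(*)$ applies to $B$. If it is 4, then $(*)$ applies to $A$.

Suppose $\delta(A)=2$. It suffices to show that $g\le s+1$. For then $g=s+1$, and (2) shows that every very special divisor has $e=0$, so it defines a pencil by Theorem A.

Call a function odd or even on a component according to the parity of its degree as a map of circles. This is also the parity of its real fibres on that component. Thus $f$ is odd on exactly two components $C_1,C_2$. On the other $s-2$ components $A$ is even, so $B$ is odd.

Let $h$ be the ratio of two independent sections of $\mathcal O(B)$, and let $b=\deg h$. Then $B$ is equivalent to a real fibre of $h$ plus an effective divisor of degree $s-b$. Since the gonality is 4, we have $4\le b\le s$. The effective divisor meets at most $s-b$ components. So there are $b-2$ components $\Gamma_1,\dots,\Gamma_{b-2}$ on which $f$ is even and $h$ is odd.

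*The map $(f,h):X\to\mathbb P^1\times\mathbb P^1$ is birational onto its image.* Let $\pi:X\to X'$ be the map to the normalization of the image, and write $f=f'\circ\pi$. Let $C'$ and $\Gamma'$ be the components of $X'(\mathbb R)$ containing $\pi(C_1)$ and $\pi(\Gamma_1)$. Degrees of circle maps multiply under composition, so $f'$ is odd on $C'$. Since $h$ is odd on $\Gamma_1$, the map $\pi:\Gamma_1\to\Gamma'$ has odd degree, and so $f'$ is even on $\Gamma'$. The fibre of $f'$ through a point of $\Gamma'$ therefore has degree at least 2 on $\Gamma'$ and at least 1 on $C'\ne\Gamma'$. Thus $\deg f'\ge3$. As $\deg f'\cdot\deg\pi=4$, we get $\deg\pi=1$.

The image therefore has bidegree $(4,b)$ and arithmetic genus $3(b-1)$. On the torus $\mathbb P^1(\mathbb R)\times\mathbb P^1(\mathbb R)$, the image of $C_i$ has mod 2 homology class $(1,0)$ or $(1,1)$, and the image of $\Gamma_j$ has class $(0,1)$. Their intersection number is odd, so they meet. This gives $2(b-2)$ distinct unordered pairs of points of $X$ with the same image. A singular point with $k$ branches lowers the genus by at least $\binom k2$. Hence
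$$g\le3(b-1)-2(b-2)=b+1\le s+1.$$
This proves Theorem B, and with it the Main Theorem. ∎

## 4. Complements

This section is not needed for the Main Theorem. It recovers the other two theorems announced in [M3], using two further classical facts [ACGH, Chapter III, §§1–2].

- *Clifford's inequality:* $h^0(E)\le\frac12\deg E+1$ whenever $0\le\deg E\le2g-2$.
- *Castelnuovo's estimate:* if $|D|$ is base point free of dimension $r\ge2$ and degree at least $2r-1$, and maps $X$ birationally onto its image, then $h^0(2D)\ge3r$.

**Corollary C** ([M3, Theorem 1.7]). *Suppose $X$ has a very special divisor. Then $X$ is separating and $s\ge2$. If $s\le4$, then $X$ has a very special pencil, and both $X$ and $X_{\mathbb C}$ have gonality $s$.*

*Proof.* By (2) there is a very special $D$ of degree $d\le g-1$. Put $r=\dim|D|$. By Theorem A, $X$ is separating and $d=2r+s-2$. Clifford's inequality then gives $s\ge2$.

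Let $s\le4$, so that $d\le2r+2$. We first show that $X$ has gonality at most 4. This is clear if $r=1$. Otherwise $r\ge3$, and $|D|$ defines a map $\pi:X\to X'$ onto the normalization of a curve in $\mathbb P^r$.

If $\deg\pi\ge2$, subtract from $D$ the fibres of $\pi$ over $r-1$ real points. The result has $h^0\ge2$ and degree at most $d-2(r-1)\le4$.

If $\deg\pi=1$, then $3r\le h^0(2D)\le d+1\le2r+3$. So $r=3$, $d=8$ and $h^0(2D)=9<10$. The image therefore lies on a real quadric $Q$. The rank of $Q$ is at least 3, since the image is irreducible and not planar. Since $D$ is odd on a component, every real plane meets $Q(\mathbb R)$. Hence $Q$ has signature $(2,2)$ or $(2,1)$, up to sign. In suitable real coordinates its equation is $x_0x_1=x_2x_3$ or $x_0x_1=x_2^2$. In the first case the degrees of $x_0/x_2$ and $x_0/x_3$ on $X$ add up to 8. In the second, $(x_0/x_2)^2=x_0/x_1$ has degree at most 8. Either way, $X$ has a nonconstant function of degree at most 4.

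Theorem B now gives a very special pencil, which has degree $s$. Suppose $X_{\mathbb C}$ had gonality $n<s$. Then $(n,s)$ would be $(2,3)$, $(2,4)$ or $(3,4)$. The derivation of (5) does not use that $A$ is real, so (5) would hold for some odd $r$. This is impossible in all three cases. ∎

**Corollary D** ([M3, Theorem 1.9]). *Let $q\in\{2,3,4,5\}$, let $X$ have gonality at least $q$, and let $D$ be very special of degree $d$. Then*
$$\dim|D|\le\frac12\Bigl(d-\frac{s+q-4}{2}\Bigr).$$
*For $q\le4$, equality holds if and only if $s=q$, $X$ has gonality $q$, and $X$ has a very special pencil of degree $q$.*

*Proof.* By Theorem A, $\dim|D|=\frac12(d-s+2)$. So the inequality says that $s\ge q$, and equality says that $s=q$. Both assertions follow from Corollary C. ∎

Two further details of the lists in [M3, §6] can be read off from the proofs.

**Remark 1.** If $n=2$, or if $n=4$ and $\delta(A)=0$, then Theorem B holds without replacing $D$ by $K-D$. Indeed, $\Delta(D)\ge1$ because $|D|$ is base point free. In the second case $e(D-A)=e(D)-2$, so Theorem A gives $\Delta(D)\ge2$. The same bounds hold for $K-D$, and (3) forces $\Delta(D)=n/2$.

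**Remark 2.** If $n=4$ and $\delta(A)=4$, then $s=4$. Let $D$ be very special with $r\ge3$ and $d=2r+2\le g-1$, and use the notation of the proof of Corollary C.

- If $\deg\pi\ge2$, then $X'$ carries a complete system of dimension $r$ and degree $d/\deg\pi\ge r$. So $\deg\pi=2$, and $X'$ has genus 1 by Clifford and Riemann–Roch. Thus $D$ is pulled back from an elliptic curve by a double cover.
- If $\deg\pi=1$, the rulings of $Q$ cut out pencils of degree exactly 4, because $X$ has gonality 4. The quadric is not a cone, since $D$ would then be twice a fibre and hence even on every component. So the image has bidegree $(4,4)$ on a smooth quadric, and it is smooth because $g\ge d+1=9$.
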